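\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\title{Hodge Spectra and Local Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{co}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{Rem}{Remark}

\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Vol}{\mathop{\rm Vol}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\mv}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Q}{{\mathcal Q}}

\begin{document}
\maketitle

\begin{abstract}
Do the spectra of the Hodge Laplacian on forms decide whether a closed
Riemannian manifold is locally symmetric? For Einstein manifolds the
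answer has been known to be positive since 1974. We prove that it is
positive, in every dimension, for K\"ahler manifolds, for Sasakian
manifolds, for manifolds of nonnegative sectional curvature, and for
manifolds with cyclic-parallel Ricci tensor, in particular the naturally
reductive ones. Forms of degrees $0,1,2,3$ suffice. The proof rests on a
spectral invariant of metrics of constant scalar curvature which is
quadratic in the derivative of the curvature. We find it by calculating
weighted traces on the exterior algebra. For arbitrary manifolds the
question stays open, and we show that the first four heat coefficients
cannot decide it.
\end{abstract}

\tableofcontents

\subsection*{Introduction}

This paper has two aims.

The first is geometric. In 1970 Patodi~\cite{Pat} proved that the spectra
of the Hodge Laplacians $\Delta_p$ show whether a closed Riemannian
manifold has constant scalar curvature, is Einstein, or has constant
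sectional curvature. The next condition on this list is $\nabla R=0$.
{\sl If $M$ has the same Hodge spectra as a closed locally symmetric
space, must $M$ be locally symmetric?} We call this Patodi's problem.
We solve it for K\"ahler manifolds, and also for Sasakian manifolds, for
manifolds of nonnegative sectional curvature and for manifolds with
cyclic-parallel Ricci tensor (Theorem~\ref{main}). Nothing is assumed
about the locally symmetric space: it may be reducible and of mixed type.
The main step is that, for metrics of constant scalar curvature, the
spectra of $\Delta_0,\dots,\Delta_3$ determine the integral
\[
\int_M\Bigl(|\nabla R|^2+212\,|\nabla\rho|^2
      -256\,\rho_{ij;k}\,\rho_{ik;j}\Bigr),
\]
where $\rho$ is the Ricci tensor (Theorem~\ref{invariants}).
We do not solve the problem for arbitrary $M$. The integrand is
indefinite, and Theorem~\ref{sharp} shows that no argument based only on
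the heat coefficients of this or lower order can cover the general case.

The second aim is computational. The terms in $\nabla R$ first appear in
the heat coefficient $a_3$, mixed with cubic expressions in the
curvature. To separate them one needs $a_3$ on forms of several degrees.
We treat all degrees at once, giving the degree $p$ the weight $z^p$.
Operators on the exterior algebra are written in an ordering adapted to
$z$, and the weighted trace becomes the constant term. The answer is a
cubic polynomial in $z/(1+z)^2$ whose coefficients do not involve the
dimension (Theorem~\ref{heat}).

Sakai~\cite{Sak} calculated $a_3$ for functions and applied it to the
local symmetry of Einstein manifolds of dimension six.
Donnelly~\cite{Don} solved Patodi's problem for Einstein spaces of any
dimension; this is the closest earlier result. Gilkey~\cite{G77} showed
that local symmetry is always determined if the spectra of further
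operators are given, namely of convex combinations of the Hodge and the
Bochner Laplacians. The idea of eliminating the cubic terms between
several heat coefficients comes from these papers. The spectrum on
functions alone does not determine $\int|\nabla R|^2$, by the examples of
Arias-Marco and Schueth~\cite{AMS}. Recent rigidity theorems for a single
degree concern particular Einstein spaces, such as projective spaces;
see~\cite{LXZ} and the references there. I know of no earlier result for
the Hodge spectra alone that allows an arbitrary locally symmetric space
and an arbitrary K\"ahler competitor.

\begin{Rem}[on notation]
Manifolds are closed and connected, of dimension $n$, and need not be
orientable. Components are taken in an orthonormal frame, repeated
indices are summed, and the square norm of a tensor is the sum of the
squares of all its components. The sign of the curvature is fixed by
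$[\nabla_i,\nabla_j]\,Y_k=R_{ijkl}Y_l$, so that $R_{1212}=1$ on the unit
sphere. We set $\rho_{jl}=R_{ijil}$ and $\tau=\rho_{jj}$. The average of a
function $f$ over $M$ is denoted by $[f]$.
\end{Rem}

\section{Weighted traces on the exterior algebra}

Let $\Lambda$ be the exterior algebra of an $n$-dimensional Euclidean
space. We regard its elements as functions of odd variables
$\xi^1,\dots,\xi^n$. The algebra $\End\Lambda$ is generated by the
operators $\xi^i$ and $\partial_i=\partial/\partial\xi^i$, which we call
the {\it generators}. The degree operator is $N=\xi^i\partial_i$.

\subsection{Ordering}

Fix $z>0$ and put
\begin{equation}\label{param}
r=\frac{z}{1+z},\qquad w=r(1-r)=\frac{z}{(1+z)^2},\qquad s=1-2r .
\end{equation}
Then $s^2=1-4w$.

\begin{de}
The {\it mean value} of $L\in\End\Lambda$ is
\begin{equation}
\mv{L}:=(1+z)^{-n}\,\tr\,(z^N L).
\end{equation}
\end{de}

We have $\mv{1}=1$, and
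\begin{equation}\label{two}
\mv{\xi^i\partial_j}=r\,\delta_{ij},\qquad
\mv{\partial_j\xi^i}=(1-r)\,\delta_{ij},\qquad
\mv{\xi^i\xi^j}=\mv{\partial_i\partial_j}=0 .
\end{equation}
For operators that preserve the degree, the mean value of a product is
invariant under cyclic permutations of the factors.

\begin{lm}[Wick's rule, see~\cite{Gau}]
For generators $g_1,\dots,g_{2m}$, the mean value $\mv{g_1\cdots g_{2m}}$
is the sum over all pairings of $\{1,\dots,2m\}$ of the products
$\prod\mv{g_ag_b}$, $a<b$, each taken with the sign of the pairing.
\end{lm}
\begin{proof}
Moving $g_1$ to the right, we get
\[
\mv{g_1\cdots g_{2m}}+\mv{g_2\cdots g_{2m}\,g_1}
=\sum_{b=2}^{2m}(-1)^b\,(g_1g_b+g_bg_1)\,
 \mv{g_2\cdots g_{b-1}g_{b+1}\cdots g_{2m}} .
\]
Since $g_1z^N=z^{\pm1}z^Ng_1$, the left side is
$(1+z^{\pm1})\mv{g_1\cdots g_{2m}}$. For $m=1$ this says that
$g_1g_b+g_bg_1=(1+z^{\pm1})\mv{g_1g_b}$. Divide by $1+z^{\pm 1}$ and use
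induction.
\end{proof}

\begin{de}
The {\it ordered products} $\no{g_1\cdots g_m}$ are defined inductively by
the following requirement. The product $g_1\cdots g_m$ is the signed sum,
over all partial pairings including the empty one, of
$\prod\mv{g_ag_b}$ times the ordered product of the unpaired generators.
\end{de}

For instance,
$\no{\xi^i\partial_j}=\xi^i\partial_j-r\delta_{ij}
=(1-r)\,\xi^i\partial_j-r\,\partial_j\xi^i$.
Generators anticommute inside an ordered product. By Wick's rule and
inclusion-exclusion, the mean value of a product of several ordered
products is the sum over those pairings in which no pair lies inside one
factor. We refer to the pairs as {\it lines} joining the factors. In
particular, a nonempty ordered product has mean value zero.

\subsection{Formulas for mean values}

For a matrix $A$ and an algebraic curvature tensor $S$, set
\begin{equation}
\hat A:=A_{ij}\,\no{\xi^i\partial_j},\qquad
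\hat S:=-\tfrac12\,S_{ijkl}\,\no{\xi^i\xi^j\partial_l\partial_k}
       =-\tfrac12\,S_{ijkl}\,\no{\xi^i\partial_k\,\xi^j\partial_l}.
\end{equation}
We need two cubic invariants of $S$:
\begin{equation}
I_1(S):=S_{ijkl}S_{klpq}S_{pqij},\qquad
I_2(S):=S_{ijkl}S_{jplq}S_{piqk}.
\end{equation}
The first Bianchi identity gives $S_{ijkl}-S_{ilkj}=S_{ikjl}$. Hence
\begin{equation}\label{skew}
S_{ijkl}A_{jl}=\tfrac12\,S_{ikjl}A_{jl}\qquad\text{for skew $A$.}
\end{equation}

\begin{thm}\label{means}
For matrices $A,B,C$ and an algebraic curvature tensor $S$,
\begin{gather}
\mv{\hat A\hat B}=w\,\tr AB,\qquad \mv{\hat A\hat S}=0,\qquad
\mv{\hat S^2}=w^2|S|^2,\label{m2}\\
\mv{\hat A\hat B\hat C}=w\bigl((1-r)\tr ABC-r\tr ACB\bigr),\label{mABC}\\
\mv{\hat S\hat A\hat B}=-2w^2\,S_{ijkl}A_{ki}B_{lj},\label{mSAB}\\
\mv{\hat A\hat S^2}=2sw^2\,A_{ij}S_{iklm}S_{jklm}
\qquad\text{($A$ symmetric)},\label{mASS}\\
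\mv{\hat S^3}=-s^2w^2\,I_1(S)-8w^3\,I_2(S).\label{mSSS}
\end{gather}
\end{thm}
\begin{proof}
By~(\ref{two}),
\begin{equation}\label{double}
\mv{\no{\xi^i\partial_k}\;\no{\xi^j\partial_l}}=w\,\delta_{il}\delta_{kj},
\end{equation}
which gives the first formula in~(\ref{m2}). For $\hat A\hat S$ there is
no admissible pairing. For $\hat S^2$ there are four, and each contributes
$\frac14r^2(1-r)^2|S|^2$.

For $\hat A\hat B\hat C$ there are two pairings. They contribute
$r(1-r)^2\tr ABC$ and $-r^2(1-r)\tr ACB$.

In $\hat S\hat A\hat B$ each of $\hat A,\hat B$ is joined to $\hat S$ by
two lines. There are four pairings, and by~(\ref{double}) each
contributes $-\frac12w^2S_{ijkl}A_{ki}B_{lj}$.

A pairing for $\hat A\hat S^2$ is obtained from a pairing for $\hat S^2$
by inserting $\hat A$ into one of its four lines. By~(\ref{double}) the
insertion replaces a factor $r\delta_{ij}$ by $wA_{ij}$, or a factor
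$(1-r)\delta_{ij}$ by $-wA_{ij}$. There are two lines of each kind. So
the coefficient in~(\ref{mASS}) is $2wr(1-r)^2-2wr^2(1-r)=2sw^2$.

In $\hat S^3$ any two factors are joined by two lines, and there are two
types of pairings. In the first type the two $\partial$'s of each factor
go to the same factor. There are two cyclic directions, with $2^3$
pairings for each. Their total contribution is
\[
\bigl(-\tfrac12\bigr)^3\,2^3\,
\bigl(r^2(1-r)^4+r^4(1-r)^2\bigr)\,I_1=-w^2(1-2w)\,I_1 .
\]
In the second type each factor sends one $\xi$ and one $\partial$ to each
of the other two. There are $4^3$ such pairings, with equal
contributions. By~(\ref{double}) their sum is $-8w^3\tr\Phi^3$, where
$\Phi$ acts on matrices by $\Phi(A)_{ik}=S_{ijkl}A_{lj}$. Compare $\Phi$
with the operator $\Psi(A)_{ik}=S_{ijkl}A_{jl}$, for which
$\tr\Psi^3=I_2$. Both preserve the symmetric and the skew matrices. We
have $\Phi=\Psi$ on the former and $\Phi=-\Psi$ on the latter.
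By~(\ref{skew}) the trace of $\Psi^3$ on the skew matrices is $I_1/8$.
Therefore $\tr\Phi^3=I_2-I_1/4$. Adding the two types, we
obtain~(\ref{mSSS}).
\end{proof}

\subsection{Examples: the curvature terms}

The ordering commutes with orthogonal changes of frame. So it applies to
the bundle of forms on a Riemannian manifold and commutes with covariant
differentiation.

\begin{ex}
The curvature of the bundle of forms is
$\Omega_{ij}=R_{ijkl}\,\xi^k\partial_l$. Let $R_{ij}$ be the matrix with
the entries $R_{ijkl}$. Its trace is zero, so
\begin{equation}\label{omega}
\Omega_{ij}=\widehat{R_{ij}} .
\end{equation}
\end{ex}

\begin{ex}
The Weitzenb\"ock formula reads $\Delta=d\delta+\delta d=\nabla^*\nabla+\W$,
where
\[
\W=\rho_{ij}\,\xi^i\partial_j
   -\tfrac12\,R_{ijkl}\,\xi^i\xi^j\partial_l\partial_k .
\]
The first term equals $\hat\rho+r\tau$. In the second there are four ways
to choose one pair and two ways to choose two pairs, so it equals
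$\hat R-2r\hat\rho-r^2\tau$. Hence
\begin{equation}\label{weitz}
\W=w\tau+G,\qquad G:=s\hat\rho+\hat R,\qquad \mv{G}=0 .
\end{equation}
\end{ex}

\begin{rem}
The ordering above is the $r$-ordering of operators on forms used by
Voronov~\cite{Vor}. Up to sign conventions, (\ref{weitz}) is the
curvature part of his formula for the symbol of the Hodge
Laplacian~\cite[Theorem~3.2]{Vor}. Here the parameter $r$ is tied to the
weight $z$ by~(\ref{param}).
\end{rem}

\section{Heat coefficients of the Hodge Laplacian}

\subsection{Curvature integrals}

We use three averages that contain derivatives,
\begin{equation}
D=[\,|\nabla R|^2],\qquad P=[\,|\nabla\rho|^2],\qquad
X=[\rho_{ij;k}\,\rho_{ik;j}],
\end{equation}
and five that are cubic in the curvature,
\begin{gather*}
u_1=[\rho_{ij}\rho_{jk}\rho_{ki}],\qquad
u_2=[\rho_{ij}R_{iklm}R_{jklm}],\qquad u_3=[I_1(R)],\\
v_1=[\rho_{ik}\rho_{jl}R_{ijkl}],\qquad v_2=[I_2(R)].
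\end{gather*}
The following identities are classical (cf.~\cite{Sak},
\cite[Proposition~2.1]{AMS}). We recall the proof in order to fix the
signs.

\begin{lm}\label{ident}
If $\tau$ is constant, then
\begin{gather}
[R_{ijkl;i}\,R_{mjkl;m}]=2(P-X),\label{div}\\
v_1=u_1+X,\label{v1}\\
4v_2=D-4P+4X+2u_2-u_3 .\label{v2}
\end{gather}
\end{lm}
\begin{proof}
The first identity follows from $R_{ijkl;i}=\rho_{jl;k}-\rho_{jk;l}$.
Since $\rho_{ik;k}=0$, integration by parts gives
\[
X=-\bigl[\rho_{ij}\,(\nabla_k\nabla_j-\nabla_j\nabla_k)\rho_{ik}\bigr]
 =-\bigl[\rho_{ij}(R_{kjip}\rho_{pk}+R_{kjkp}\rho_{ip})\bigr]=v_1-u_1 .
\]
By the second Bianchi identity, $D=2[R_{ijkl;m}R_{mjkl;i}]$. Integrating
by parts twice and using~(\ref{div}), we get
\[
D=4(P-X)-2\bigl[R_{ijkl}\,(\nabla_m\nabla_i-\nabla_i\nabla_m)R_{mjkl}\bigr].
\]
The four indices of $R_{mjkl}$ contribute to the last average the terms
$u_2$, $-u_3/2$, $-v_2$ and $-v_2$, where for the second we
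use~(\ref{skew}). This gives~(\ref{v2}).
\end{proof}

\subsection{Operators of Laplace type}

Consider an operator $\nabla^*\nabla+U$ on a Euclidean vector bundle with
a metric connection of curvature $\Omega_{ij}=[\nabla_i,\nabla_j]$, where
$U$ is a symmetric endomorphism. Its heat trace has an expansion
$(4\pi t)^{-n/2}\sum_j a_jt^j$ as $t\to0$. We quote the first four
coefficients from Gilkey~\cite{G75}; see also~\cite[Section~4.1]{Vas}.
Put
\[
F=\frac{\tau}{6}-U,\qquad
H=\frac{|R|^2-|\rho|^2}{180}+\frac1{12}\,\Omega_{ij}\Omega_{ij}.
\]
Then
\begin{equation}\label{a012}
a_0=\int_M\tr 1,\qquad a_1=\int_M\tr F,\qquad
a_2=\int_M\tr\bigl(\tfrac12F^2+H\bigr).
\end{equation}
We need $a_3$ only for constant $\tau$. After integration by parts, and
with our sign of $R$, it is
\begin{multline}\label{a3}
a_3=\int_M\tr\Bigl(\sigma+\tfrac16F^3+FH-\tfrac1{12}F_{;k}F_{;k}
+\tfrac1{360}\bigl(-4\,\Omega_{ij;k}\Omega_{ij;k}
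+2\,\Omega_{ij;j}\Omega_{ik;k}\\
-12\,\Omega_{ij}\Omega_{jk}\Omega_{ki}
+6\,R_{ijkl}\Omega_{ij}\Omega_{kl}
-4\,\rho_{jk}\Omega_{ji}\Omega_{ki}\bigr)\Bigr).
\end{multline}
Here $\sigma$ is a scalar function which does not depend on the bundle.
Its average is given by Sakai's formula~\cite{Sak}:
\begin{equation}\label{sakai}
45360\,[\sigma]=-7D-26P-36u_1+20v_1-8u_2+24u_3 .
\end{equation}

\subsection{All degrees at once}

Let $a_{j,p}$ be the coefficient $a_j$ of $\Delta_p$. Define $b_j$ by
\begin{equation}\label{bj}
\sum_{p=0}^n z^p\,a_{j,p}=(1+z)^n\,\Vol(M)\;b_j .
\end{equation}

\begin{thm}\label{heat}
1. For every $M$ we have $b_0=1$ and
\begin{equation}\label{b12}
b_1=\bigl(\tfrac16-w\bigr)[\tau],\qquad
b_2=\tfrac12\bigl(\tfrac16-w\bigr)^2[\tau^2]+\kappa_2,
\end{equation}
where
\begin{equation}\label{k2}
\kappa_2=\Bigl(-\frac1{180}+\frac w2-2w^2\Bigr)[\,|\rho|^2]
        +\Bigl(\frac1{180}-\frac w{12}+\frac{w^2}2\Bigr)[\,|R|^2].
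\end{equation}

2. If $\tau$ is constant, then $b_3=\frac16b_1^3+b_1\kappa_2+\kappa_3$,
where $\kappa_3=c_0+c_1w+c_2w^2+c_3w^3$ and
\begin{equation}\label{table}
\begin{pmatrix}45360\,c_0\\ 360\,c_1\\ 12\,c_2\\ 3\,c_3\end{pmatrix}
=
\left(\begin{array}{rrrrrr}
-7&-26&20&-16&-8&24\\
1&-22&-8&-60&28&-3\\
-1&4&12&28&-16&3\\
1&-4&-8&-20&14&-3
\end{array}\right)
\begin{pmatrix}D\\P\\X\\u_1\\u_2\\u_3\end{pmatrix}.
\end{equation}
\end{thm}
\begin{proof}
To get $b_j$, take $U=\W$ in~(\ref{a012}) and~(\ref{a3}), replace the
trace by the mean value, and replace the integral by the average.
By~(\ref{weitz}),
\[
F=\bigl(\tfrac16-w\bigr)\tau-G,\qquad \mv{G}=0 .
\]
By~(\ref{m2}) and~(\ref{omega}),
\[
\mv{G^2}=s^2w|\rho|^2+w^2|R|^2,\qquad
\mv{\Omega_{ij}\Omega_{ij}}=-w|R|^2 .
\]
This proves the first part, with
$\kappa_2=[\frac12\mv{G^2}+\mv{H}]$.

Now let $\tau$ be constant, so that $F=b_1-G$. The terms of~(\ref{a3})
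that contain $b_1$ add up to $\frac16b_1^3+b_1\kappa_2$. For the
remaining terms with $G$, Theorem~\ref{means} and cyclicity give
\begin{align*}
[\mv{G^3}]&=s^4w\,u_1+s^2w^2(6u_2-6v_1-u_3)-8w^3v_2,\\
[\mv{G\,\Omega_{ij}\Omega_{ij}}]&=-s^2w\,u_2-w^2u_3,\\
[\mv{G_{;k}G_{;k}}]&=s^2w\,P+w^2D .
\end{align*}
In the second line we used~(\ref{skew}) together with~(\ref{mSAB}). For
the terms with $\Omega$ alone we have
\begin{gather*}
[\mv{\Omega_{ij;k}\Omega_{ij;k}}]=-wD,\qquad
[\mv{\Omega_{ij;j}\Omega_{ik;k}}]=-2w(P-X),\\
[\mv{\Omega_{ij}\Omega_{jk}\Omega_{ki}}]=w\,v_2,\\
[R_{ijkl}\mv{\Omega_{ij}\Omega_{kl}}]=-w\,u_3,\qquad
[\rho_{jk}\mv{\Omega_{ji}\Omega_{ki}}]=-w\,u_2 .
\end{gather*}
Here we used~(\ref{div}), and the equality $\tr ACB=-\tr ABC$ for skew
matrices. Consequently,
\begin{multline*}
\kappa_3=[\sigma]
+\frac{w}{360}\bigl(4D-4P+4X-12v_2-6u_3+4u_2\bigr)\\
+\frac1{12}\bigl(s^2w\,(u_2-P)+w^2(u_3-D)\bigr)\\
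-\frac16\bigl(s^4w\,u_1+s^2w^2(6u_2-6v_1-u_3)-8w^3v_2\bigr).
\end{multline*}
Substituting $s^2=1-4w$, we find $c_0=[\sigma]$ and
\begin{align*}
360\,c_1&=4D-34P+4X-60u_1+34u_2-6u_3-12v_2,\\
12\,c_2&=-D+4P+16u_1+12v_1-16u_2+3u_3,\\
3\,c_3&=-8u_1-12v_1+12u_2-2u_3+4v_2 .
\end{align*}
Eliminating $v_1$ and $v_2$ from these formulas and from~(\ref{sakai}) by
Lemma~\ref{ident}, we obtain~(\ref{table}).
\end{proof}

The next two examples are checks of~(\ref{table}). They are not used
later.

\begin{ex}
For the unit sphere $S^3$ the known spectrum gives
$\sum b_jt^j=(1-2w)e^t+2w(1-2t)$. The coefficient of $t^3$ in the
logarithm of this series is $\kappa_3=-\frac73w+30w^2-72w^3$. This agrees
with~(\ref{table}), since $u_1=u_2=u_3=24$.
\end{ex}

\begin{ex}
On a Ricci-flat K3 surface the nonzero spectrum of $\Delta_p$ consists of
$\binom4p$ copies of that of $\Delta_0$. So $c_1=c_2=c_3=0$.
By~(\ref{table}) these three conditions reduce to the single relation
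$D=3u_3$.
\end{ex}

\section{Local symmetry}

We call two manifolds {\it isospectral in degrees $\leqslant3$} if their
operators $\Delta_p$ have the same eigenvalues, with multiplicities, for
$p=0,1,2,3$.

\subsection{Two spectral invariants}

\begin{de}
Set
\begin{equation}
\Q(M):=D+212\,P-256\,X,\qquad \Q'(M):=8u_1-9P+14X .
\end{equation}
\end{de}

\begin{thm}\label{invariants}
Let $M$ and $M_0$ be isospectral in degrees $\leqslant3$, and let $M_0$
have constant scalar curvature. Then $M$ has the same constant scalar
curvature, the averages $[\,|\rho|^2]$ and $[\,|R|^2]$ agree for the two
manifolds, and
\[
\Q(M)=\Q(M_0),\qquad \Q'(M)=\Q'(M_0).
\]
\end{thm}
\begin{proof}
The dimensions and the volumes agree. By~(\ref{bj}), the functions $b_j$
of the two manifolds agree modulo $z^4$. Since $w=z+O(z^2)$, a polynomial
in $w$ of degree at most three is determined by its expansion modulo
$z^4$. So $b_1$ and $b_2$ agree.

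The three polynomials that multiply $[\tau^2]$, $[\,|\rho|^2]$ and
$[\,|R|^2]$ in $b_2$ are linearly independent. Indeed, the last two are
not proportional, and the functional $1\mapsto1$, $w\mapsto-\frac1{10}$,
$w^2\mapsto-\frac1{36}$ vanishes on them and takes the value $\frac1{60}$
on the first. Hence $[\tau]$, $[\tau^2]$, $[\,|\rho|^2]$ and $[\,|R|^2]$
agree. In particular $[\tau^2]=[\tau]^2$ on $M$, so $\tau$ is constant.
(This much is Patodi's argument.)

Now the second part of Theorem~\ref{heat} applies to both manifolds.
Therefore $b_3$ agrees, and so do $c_0,\dots,c_3$. Add the rows
of~(\ref{table}) with the coefficients $1,-15,-53,-30$. The result is
$(1,212,-256,0,0,0)$. With the coefficients $0,1,7,6$ the result is
$(0,-18,28,16,0,0)$. Thus
\begin{align}
\Q&=45360\,c_0-5400\,c_1-636\,c_2-90\,c_3,\label{Qc}\\
\Q'&=180\,c_1+42\,c_2+9\,c_3,
\end{align}
and the theorem follows.
\end{proof}

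\begin{co}\label{crit}
Let $M$ be isospectral in degrees $\leqslant3$ to a locally symmetric
space. Then $\Q(M)=0$, and $M$ is locally symmetric if and only if
$X\leqslant\frac{53}{64}\,P$.
\end{co}
\begin{proof}
A locally symmetric space has constant $\tau$ and $\Q=0$. So on $M$ we
have $D=256\,(X-\frac{53}{64}P)$, and $D\geqslant0$.
\end{proof}

\subsection{The derivative of the Ricci tensor}

For a $3$-tensor $T$ symmetric in its last two arguments, put
$T'(x_1,x_2,x_3)=T(x_3,x_2,x_1)$. If
$T(x_1,x_2,x_3)=(\nabla_{x_1}\rho)(x_2,x_3)$, then $P=[\,|T|^2]$ and
$X=[\,T\cdot T']$, where the dot is the inner product.

\begin{lm}\label{alg}
1. If the cyclic sum of $T$ vanishes, then $T\cdot T'=-\frac12|T|^2$.

2. Let $J$ be an orthogonal operator with $J^2=\varepsilon=\pm1$, and
suppose that $T(x_1,Jx_2,Jx_3)=-\varepsilon\,T(x_1,x_2,x_3)$. Then
$T\cdot T'\leqslant\frac12|T|^2$.
\end{lm}
\begin{proof}
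The inner product of $T$ with its cyclic sum is $|T|^2+2\,T\cdot T'$.
This proves the first statement.

For the second, let $J_a$ denote the action of $J$ on the $a$-th
argument, and put $\Pi_{ab}=-\varepsilon J_aJ_b$. These are commuting
orthogonal involutions, and $\Pi_{12}\Pi_{23}=-\Pi_{13}$. By assumption
$\Pi_{23}T=T$ and $\Pi_{12}T'=T'$. Let $\pi$ be the orthogonal projection
onto the tensors fixed by both $\Pi_{12}$ and $\Pi_{23}$. Then
\[
T\cdot T'=\pi T\cdot\pi T',\qquad
|\pi T'|^2=|\pi T|^2=\tfrac12\bigl(|T|^2+T\cdot\Pi_{12}T\bigr).
\]
Now $\Pi_{12}T=-\Pi_{13}T$, whereas the symmetry of $T$ gives
$T\cdot\Pi_{12}T=T\cdot\Pi_{13}T$. So this inner product is zero, and the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The Ricci tensor is called {\it cyclic-parallel} if the cyclic sum of
$\nabla\rho$ vanishes.

\begin{lm}\label{pointwise}
The inequality
\begin{equation}\label{half}
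\rho_{ij;k}\,\rho_{ik;j}\leqslant\tfrac12\,|\nabla\rho|^2
\end{equation}
holds at every point for the metrics of the following four kinds, and for
their Riemannian products:

{\rm(a)} K\"ahler metrics;

{\rm(b)} Sasakian metrics;

{\rm(c)} metrics with cyclic-parallel Ricci tensor;

{\rm(d)} metrics whose Ricci tensor has exactly two eigenvalues, both
constant.
\end{lm}
\begin{proof}
Both sides of~(\ref{half}) are additive for products. Case (c) is the
first part of Lemma~\ref{alg}.

In case (a) the Ricci tensor is invariant under the parallel complex
structure $J$. Hence so is $\nabla_x\rho$, and the second part of
Lemma~\ref{alg} applies with $\varepsilon=-1$.

In case (d) write $\rho=\lambda+\mu J$, where $\lambda,\mu$ are constants
and $J$ is a symmetric involution. Differentiating $J^2=1$, we see that
$\nabla_x\rho$ anticommutes with $J$. The same statement applies with
$\varepsilon=1$.

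In case (b) let $\zeta$ be the Reeb field and $\varphi$ the structure
tensor. We use the standard identities~\cite{Bl}
\begin{gather*}
\nabla_x\zeta=-\varphi x,\qquad
(\nabla_x\varphi)y=g(x,y)\zeta-g(y,\zeta)x,\\
\rho\,\zeta=(n-1)\zeta,\qquad \rho\varphi=\varphi\rho .
\end{gather*}
Write $\nabla\rho=T_0+T_1$, where $T_0$ is obtained by projecting all
three arguments to $\zeta^\perp$. This decomposition is orthogonal and
compatible with permutations of the arguments, so the two parts can be
treated separately. The operator $\nabla_x\varphi$ maps $\zeta^\perp$
into the line of $\zeta$. Differentiating $\rho\varphi=\varphi\rho$, we
conclude that $T_0$ satisfies the second condition of Lemma~\ref{alg} on
$\zeta^\perp$, with $J=\varphi$. Next, $\zeta$ is a Killing field and
$\nabla\zeta$ commutes with $\rho$, so $\nabla_\zeta\rho=0$. Also
\[
(\nabla_x\rho)(y,\zeta)=g\bigl((\rho-n+1)\varphi x,\,y\bigr)
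\]
is skew in $x,y$. Hence the cyclic sum of $T_1$ vanishes, and the first
part of Lemma~\ref{alg} applies to it.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $M$ be isospectral in degrees $\leqslant3$ to a closed locally
symmetric space. Suppose that one of the following holds.

1. $M$ is K\"ahler. More generally, $M$ is locally a Riemannian product
of one or more metrics of the kinds {\rm(a)--(d)}.

2. $M$ has nonnegative sectional curvature.

\noindent Then $M$ is locally symmetric.
\end{thm}
\begin{proof}
In the first case $X\leqslant P/2$ by Lemma~\ref{pointwise}. In the
second case $\tau$ is constant by Theorem~\ref{invariants}, so
(\ref{v1}) holds. Let $\rho_i$ be the eigenvalues of $\rho$, and let
$K_{ij}$ be the sectional curvatures in an orthonormal frame of
eigenvectors. As in Berger and Ebin~\cite{BE},
\[
X=v_1-u_1=-\Bigl[\,\sum_{i<j}K_{ij}\,(\rho_i-\rho_j)^2\Bigr]\leqslant0 .
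\]
In both cases Corollary~\ref{crit} applies.
\end{proof}

\begin{co}
The conclusion of Theorem~\ref{main} holds if $M$ is locally isometric to
a naturally reductive space, a weakly symmetric space, or any D'Atri
space. It also holds if no local de~Rham factor of $M$ of dimension
$k\geqslant3$ has restricted holonomy group $SO(k)$.
\end{co}
\begin{proof}
Spaces of the first two kinds are D'Atri spaces, and D'Atri spaces have
cyclic-parallel Ricci tensor~\cite{KPV}. By Berger's classification, an
irreducible metric with restricted holonomy smaller than $SO(k)$ is
locally K\"ahler or Einstein~\cite[Chapter~10]{Besse}. Surfaces are
locally K\"ahler, and Einstein metrics are of the kind (c).
\end{proof}

\subsection{Other cases}

For some locally symmetric spaces, little or nothing has to be assumed
about $M$.

\begin{thm}\label{other}
Let $M$ be isospectral in degrees $\leqslant3$ to a closed locally
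symmetric space $M_0$. Then $M$ is locally symmetric in each of the
following cases:

1. $n\leqslant3$;

2. $M_0$ is locally conformally flat;

3. the Ricci tensor of $M_0$ has two eigenvalues $\lambda<\mu$, and
$\rho\geqslant\lambda$ on $M$.
\end{thm}
\begin{proof}
Below $D,P,X$ refer to $M$. By Theorem~\ref{invariants}, $\tau$ is
constant, $\Q(M)=0$, and
\begin{equation}\label{du}
8\,\bigl(u_1(M)-u_1(M_0)\bigr)=9P-14X .
\end{equation}

1. For $n\leqslant2$ the constancy of $\tau$ is enough. For $n=3$ we have
$D=4P$, so $\Q=0$ means $32X=27P$. Further, in dimension three
\[
v_1=\tfrac52\,\tau\,[\,|\rho|^2]-\tfrac12\,\tau^3-2u_1 .
\]
So $X+3u_1$ takes the same value on $M$ and on $M_0$, and~(\ref{du})
becomes $34X=27P$. Hence $X=P=D=0$.

2. Let $n\geqslant4$. The average square norm of the Weyl tensor is a
linear combination of $[\tau^2]$, $[\,|\rho|^2]$ and $[\,|R|^2]$. So $M$
is locally conformally flat too. For such a metric with constant $\tau$,
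the tensor $\nabla\rho$ is totally symmetric and
$|\nabla R|^2=\frac4{n-2}|\nabla\rho|^2$. Therefore
\begin{equation}\label{lcf}
\Q=\Bigl(\frac4{n-2}-44\Bigr)P ,
\end{equation}
and $P=D=0$.

3. The average of $\tr\,(\rho-\lambda)(\rho-\mu)^2$ is nonnegative on $M$
and zero on $M_0$. Its terms of degree less than three in $\rho$ agree
for the two manifolds. So $u_1(M)\geqslant u_1(M_0)$. By~(\ref{du}),
$X\leqslant\frac9{14}P$, and Corollary~\ref{crit} applies.
\end{proof}

\begin{rem}
If $M_0$ is Einstein, then $[\,|\rho|^2]=\tau^2/n$ on $M$, so $M$ is
Einstein and $\Q=D$. This is the case of Donnelly's theorem~\cite{Don}.
\end{rem}

\section{What the first four coefficients do not determine}

Some hypothesis on $M$ is unavoidable as long as only $a_0,\dots,a_3$ are
used.

\begin{thm}\label{sharp}
There are closed manifolds $M$ and $M_0$ of the same dimension such that
$M_0$ is locally symmetric, $M$ is not, and $a_{j,p}(M)=a_{j,p}(M_0)$ for
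all $p$ and all $j\leqslant3$.
\end{thm}
\begin{proof}
All manifolds in this proof have constant scalar curvature. The
quantities $\tau$, $[\,|\rho|^2]$, $[\,|R|^2]$, $\kappa_3$ and $\Q$ are
additive for Riemannian products, and they vanish for flat tori.

We first find a manifold with $\Q=0$ which is not locally symmetric. For
$0<c<\frac23$ the equation
\[
(f')^2=1-\frac{f^2}3-\frac cf
\]
has a smooth nonconstant positive periodic solution. The metric
$dt^2+f(t)^2g_{S^2}$ on $M_1=S^1\times S^2$ is locally conformally flat,
and its scalar curvature is $2(1-(f')^2)/f^2-4f''/f=2$. (These metrics
are well known, see~\cite{Der}.) Its Ricci eigenvalue
$-2f''/f=\frac23-c/f^3$ is not constant, so $P>0$. Formula~(\ref{lcf})
holds for $n=3$ as well, and gives $\Q(M_1)<0$.

Let $M_2$ be a compact quotient of the Heisenberg group of dimension
three, with a left-invariant metric. Its Ricci eigenvalues are
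proportional to $(-1,-1,1)$, so it is of the kind (d) and is not locally
symmetric. By Lemma~\ref{pointwise}, $\Q(M_2)>0$. After rescaling $M_2$,
the product $M_3=M_1\times M_2$ has $\Q=0$.

Let $E$ be the three-dimensional space of cubic polynomials in $w$ on
which the right side of~(\ref{Qc}) vanishes. To a manifold $Y$ with
$\Q(Y)=0$ attach the vector
\[
\nu(Y)=\bigl(\tau;\ [\,|\rho|^2],\,[\,|R|^2];\ \kappa_3\bigr)
\in\mathbb R\oplus\mathbb R^2\oplus E\cong\mathbb R^6 .
\]
For the sphere $S^m_\lambda$ of curvature $\lambda$ we have
\begin{gather*}
\tau=m(m-1)\lambda,\qquad
(|\rho|^2,|R|^2)=m(m-1)\lambda^2\,(m-1,\ 2),\\
(u_1,u_2,u_3)=m(m-1)\lambda^3\,\bigl((m-1)^2,\ 2(m-1),\ 4\bigr).
\end{gather*}
The last three columns of the matrix~(\ref{table}) are linearly
independent, so they identify the space of triples $(u_1,u_2,u_3)$ with
$E$. The three components of $\nu(S^m_\lambda)$ have different degrees in
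$\lambda$, and for $m=2,3,4$ they span $\mathbb R$, $\mathbb R^2$ and $E$
respectively. Hence the tangent vectors to the curves
$\lambda\mapsto\nu(S^m_\lambda)$, $\lambda>0$, span $\mathbb R^6$.

Choose six of these vectors that form a basis. By the inverse function
theorem, the values of $\nu$ on products of six spheres contain an open
set. The differences $\nu(Y_0)-\nu(Y)$, where $Y$ and $Y_0$ are products
of round spheres, thus form a subgroup of $\mathbb R^6$ with nonempty
interior. This subgroup is the whole space. So we can choose $Y$ and
$Y_0$ with $\nu(M_3\times Y)=\nu(Y_0)$.

Finally, multiply $M_3\times Y$ and $Y_0$ by flat tori so that the
dimensions and the volumes become equal. Call the results $M$ and $M_0$.
By Theorem~\ref{heat} they have the same $b_0,\dots,b_3$, and
by~(\ref{bj}) the same $a_{j,p}$ for $j\leqslant3$.
\end{proof}

\section{Discussion}

The existence of $\Q$ has a simple reason. Once the scalar curvature is
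constant, Lemma~\ref{ident} leaves three cubic curvature integrals, while
$\kappa_3$ has four coefficients. So some combination of the coefficients
contains only terms with derivatives. Since the last three columns
of~(\ref{table}) are independent, this combination is unique up to a
factor. The count gives no information about its sign, which has to be
calculated. For K\"ahler metrics the Ricci form is closed, and
then~(\ref{half}) is an equality. Thus for K\"ahler metrics of constant
scalar curvature the spectra determine
\[
\int_M\bigl(|\nabla R|^2+84\,|\nabla\rho|^2\bigr),
\]
whether or not the metric is locally symmetric.

Patodi's problem for arbitrary $M$ remains open in dimensions
$n\geqslant4$. Theorem~\ref{sharp} is not a counterexample, since it
matches only finitely many heat coefficients. The results above restrict
a possible counterexample considerably. The average square norm of the
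totally symmetric part of $\nabla\rho$ is $(P+2X)/3$. By
Corollary~\ref{crit} this part must carry more than $85/96$ of
$\int|\nabla\rho|^2$, so the Ricci tensor must be close to a Codazzi
tensor without being parallel. In dimension four every locally symmetric
space is Einstein or locally conformally flat, except for the local
products of two surfaces with curvatures $K_1\ne\pm K_2$. This is the
first undecided case.

\end{document}
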